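\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathsf{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stability and Pitchfork Bifurcation of Riemann Ellipsoids\\
of Type $S_2$: a Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mokhtari, Palaci\'an and Yanguas showed that the region of existence of the
Riemann ellipsoids of type $S_2$ splits into a Liapunov stable part, a linearly
stable part and an unstable part, and that a quasi-periodic Hamiltonian
pitchfork bifurcation separates the last two. Their proof relies on computer
algebra and on numerical checks of signs. We give a short proof that needs
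neither. Stability is decided by two $2\times2$ matrices and one pointwise
inequality. The coefficient that governs the pitchfork is a sum of two
non-negative terms that never vanish together. The non-degeneracy required by
KAM theory is read off from the linear frequencies of very elongated ellipsoids.
\end{abstract}

\section{Introduction}

Dirichlet \cite{Dirichlet} discovered that a homogeneous self-gravitating ideal
fluid can move by linear deformations, keeping an ellipsoidal shape at all
times. Riemann \cite{Riemann} classified the steady motions of this kind. Those
with three different semi-axes fall into five families. In the family $S_2$ the
angular momentum and the circulation both lie along the middle axis. Riemann
proved that when these two vectors point in opposite directions the ellipsoid
is a local minimum of the reduced energy, and hence stable.

When they point in the same direction the energy is indefinite. Chandrasekhar
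\cite{Ch65,Ch66,EFE} computed the oscillation frequencies numerically and found
a curve on which stability is lost and the ellipsoids of type III branch off.
Fass\`o and Lewis \cite{FL} gave the Hamiltonian formulation that we use, and
confirmed this picture, again numerically.

The closest work to ours is that of Mokhtari, Palaci\'an and Yanguas
\cite{MPY}. Their Theorem~4.1 collects the stability properties of the
$S_2$-ellipsoids and identifies the loss of stability as a quasi-periodic
Hamiltonian pitchfork bifurcation, following the theory in \cite{Han}. They
write the linearisation in terms of elliptic integrals, build an $8\times8$
symplectic matrix that normalises it, and carry out two Lie transformation
steps, which amount to linear systems of $120$ and $330$ equations. The signs of
the resulting expressions are then checked numerically. Their paper also treats
the other four families, which we do not consider.

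We prove that theorem without evaluating an elliptic integral or computing a
normalising transformation. The linearised system splits into an even and an odd
block, each with two degrees of freedom, and we make four observations.
\begin{enumerate}
\item The squared odd frequencies solve a quadratic equation whose discriminant
is visibly positive.
\item The even Hessian is bounded below by an integral of positive definite
binary forms.
\item The quartic coefficient of the pitchfork is the sum of a contribution from
the momentum spheres and one from the relaxation of the shape, and both have
the same sign.
\item At one end of the bifurcation curve the quantities $\omega_3$, $\omega_2$
and $\omega_3-\omega_1$ have three different orders of magnitude. So the
frequencies are linearly independent functions on the curve, which is enough
for KAM theory.
\end{enumerate}

Several ingredients are classical. The energy argument is Riemann's. The
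splitting into even and odd modes, the symbols $B_{ij}$ and the study of the
characteristic equation of the odd modes come from Chandrasekhar
\cite{Ch65,EFE}. We derive what we need of all this. The pointwise elimination
of the non-critical variables is the usual Liapunov--Schmidt idea, and the
device of treating the frequencies as free parameters is due to Herman and
Sevryuk, see \cite{BHS}. Apart from textbook facts \cite{MO}, we quote a general
KAM theorem from \cite{BCHV} and a measure estimate from \cite{Ru}.

Section~\ref{formulation} recalls the Hamiltonian and Section~\ref{equilibria}
expands it at the equilibria. The theorem is stated and proved in
Section~\ref{main}, and Section~\ref{conclusions} sums up.
Appendix~\ref{appA} contains two determinants and a trace, Appendix~\ref{appB}
the asymptotics of the frequencies, and Appendix~\ref{appC} the application of
KAM theory.

\section{Formulation of the problem}\label{formulation}

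We use the reduced system of \cite{FL,MPY}. The semi-axes are
$b=(b_1,b_2,b_3)=(x,y,z)$, with $x>y>z$ and $xyz=1$, and $X,Y,Z$ denote their
squares. Put
\[
\Delta=\sqrt{(s+X)(s+Y)(s+Z)},\qquad
\av{f}=2\pi\g\int_0^\infty f(s)\,\frac{ds}{\Delta},
\]
where $\g$ is the gravitational constant. The potential energy is
$\mathcal V=-\av{1}$. For $\{i,j,k\}=\{1,2,3\}$ let
\[
a_i=\frac1{2(b_j-b_k)^2},\qquad d_i=\frac1{2(b_j+b_k)^2},
\]
and note that $a_1>a_2>d_2$ and $d_1>d_2$. The Hamiltonian is
\begin{equation}\label{H}
H=\tfrac12\,c\cdot\mathcal K(b)c+\tfrac12\sum_{i=1}^3
\Big(a_i(\eta_{l,i}+\eta_{r,i})^2+d_i(\eta_{l,i}-\eta_{r,i})^2\Big)
+\mathcal V(b).
\end{equation}
Here $c\in\R^2$ is conjugate to $(b_1,b_2)$, and $\mathcal K$ is the inverse of
the Euclidean metric on the surface $xyz=1$. The vectors $\eta_l,\eta_r\in\R^3$
obey $\dot\eta=\eta\times\partial H/\partial\eta$, so they move on spheres. The
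radii $L$ and $R$ of these spheres are the parameters of the system. There are
four degrees of freedom, or three in the \emph{irrotational} case $R=0$.

Write $\zeta_i=(\eta_{l,i},\eta_{r,i})\in\R^2$. The function $H$ is even in each
of $c$, $\zeta_1$ and $\zeta_3$ separately. In particular the flow is reversed
by the involution $\mathcal R_1$ that changes the signs of $c$ and $\zeta_1$,
and by the involution $\mathcal R_3$ that changes those of $c$ and $\zeta_3$.

\section{The equilibria: $S_2$-ellipsoids}\label{equilibria}

With $C_n=\av{s^n\Delta^{-2}}$, define the positive quantities
\begin{gather*}
B_{12}=C_2+ZC_1,\qquad B_{13}=C_2+YC_1,\qquad B_{23}=C_2+XC_1,\\
E=YC_2+(XY+YZ-XZ)C_1 .
\end{gather*}
Then $B_{ij}=\av{s/((s+b_i^2)(s+b_j^2))}$, and
\begin{equation}\label{id}
XB_{13}-E=(X-Y)B_{12},\qquad E-ZB_{13}=(Y-Z)B_{23}.
\end{equation}
The functions called $G$ and $G^S_\pm$ in \cite{FL,MPY} are
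\begin{equation}\label{G}
\begin{gathered}
G=E-4ZB_{12}=X(Y-Z)C_1-(4Z-Y)B_{12},\\
G_\pm=(x\mp z)^4A_\pm,\qquad\text{where}\quad A_\pm=B_{13}\pm\frac{E}{xz}.
\end{gathered}
\end{equation}
They are homogeneous in $b$, so their signs depend only on the point $(y/x,z/x)$
of the parametric plane. Clearly $G_+>0$.

The $S_2$-ellipsoids exist in the region $\mathcal B_{S_2}=\{G_-\ge0\}$. They are
the equilibria with $c=0$, $\eta_l=(0,L,0)$ and $\eta_r=(0,r,0)$, where
\[
P:=L+r=\sqrt{G_+},\qquad M:=L-r=\sqrt{G_-},\qquad R=|r|.
\]
They are \emph{counter-parallel} if $r<0$ and \emph{co-parallel} if $r>0$.
Exchanging $\eta_l$ and $\eta_r$ gives the adjoint ellipsoids, which have the
same dynamics.

Fix $L$ and $r$, and use $(b,c,\zeta_1,\zeta_3)$ as local coordinates. Then
$\eta_{l,2}=L\sqrt{1-\alpha_l}$ and $\eta_{r,2}=r\sqrt{1-\alpha_r}$, with
$\alpha_l=(\eta_{l,1}^2+\eta_{l,3}^2)/L^2$ and
$\alpha_r=(\eta_{r,1}^2+\eta_{r,3}^2)/r^2$. The square roots enter \eqref{H} only
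through the term $(a_2-d_2)\eta_{l,2}\eta_{r,2}$, and
\[
\sqrt{(1-\alpha_l)(1-\alpha_r)}
=1-\tfrac12(\alpha_l+\alpha_r)-\tfrac18(\alpha_l-\alpha_r)^2+O(|\alpha|^3).
\]
Writing $S[\zeta]=\zeta\cdot S\zeta$, we get
\begin{equation}\label{exp}
H=\tfrac12c\cdot\mathcal Kc+U(b)+\tfrac12S_1[\zeta_1]+\tfrac12S_3[\zeta_3]
-\tfrac18(a_2-d_2)Lr(\alpha_l-\alpha_r)^2+O(|\alpha|^3),
\end{equation}
where $U=\mathcal V+\frac12a_2P^2+\frac12d_2M^2$ and
\[
S_i=(a_i+d_i-a_2-d_2)\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\begin{pmatrix}-(a_2-d_2)r/L&a_i-d_i\\a_i-d_i&-(a_2-d_2)L/r\end{pmatrix}.
\]
If $r=0$ the second sphere is absent and $S_i$ is replaced by its upper left
entry.

The linearised system therefore splits into an \emph{even} block in $(b,c)$ and
an \emph{odd} block
\[
\dot\zeta_1=DS_3\zeta_3,\qquad\dot\zeta_3=-DS_1\zeta_1,\qquad
D=\operatorname{diag}(L,r).
\]
If we take the sum and the difference of the two components of $\zeta_i$ as
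coordinates, $DS_i$ becomes
\begin{equation}\label{N}
N_i=\begin{pmatrix}(a_i-a_2)P&(d_i-d_2)M\\(a_i-d_2)M&(d_i-a_2)P\end{pmatrix},
\qquad i=1,3.
\end{equation}

\section{Stability and the quasi-periodic pitchfork bifurcation}\label{main}

An equilibrium is \emph{linearly stable} if its linearisation is diagonalisable
with purely imaginary eigenvalues. The following is Theorem~4.1 of \cite{MPY}.

\begin{thm}\label{T}
The curves $G_-=0$, $G_+=G_-$ and $G=0$ are analytic graphs over $0<y/x<1$, and
$\mathcal B_{S_2}$ lies between the first of them and the diagonal $z=y$. The
part $\Gamma$ of $G=0$ contained in $\mathcal B_{S_2}$ is an arc that runs below
$G_+=G_-$, from the origin to a point of $G_-=0$. Thus $\mathcal B_{S_2}$ is cut
into three subregions.
\begin{enumerate}
\item[i.] Between the diagonal and the curve $G_+=G_-$ the ellipsoids are
counter-parallel and Liapunov stable. On that curve they are irrotational and
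Liapunov stable.
\item[ii.] Below $G_+=G_-$ and above $G=0$ they are co-parallel and linearly
stable, also on the boundary $G_-=0$. A supercritical quasi-periodic Hamiltonian
pitchfork bifurcation takes place along $\Gamma$.
\item[iii.] Below $\Gamma$ they are co-parallel and unstable.
\end{enumerate}
\end{thm}

As in \cite{MPY}, the assertion about $\Gamma$ has two parts: away from some
resonant points the $3$-tori of the normal form undergo a pitchfork when
$\Gamma$ is crossed, and the tori involved persist in the full system.
Precisely, we prove the following near every point of $\Gamma$ outside a finite
set of resonances of order at most four.

\medskip\noindent
\textbf{(a) Normal form.} There are analytic coordinates $(\sigma,\lambda)$ in
the plane of the parameters $(L,R)$, with $\lambda$ a positive multiple of $G$,
and canonical coordinates $(q_1,q_2,q_3,q,p_1,p_2,p_3,p)$ centred at the
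equilibrium, in which, up to a constant,
\begin{equation}\label{NF}
H=\omega\cdot I+h(I)-\tfrac12p^2+\tfrac12(\lambda+\ell\cdot I)q^2-\kappa q^4+O_5,
\qquad\kappa>0.
\end{equation}
Here $I_j=\frac12(q_j^2+p_j^2)$, $\omega_j>0$, $h$ is a quadratic form, $O_5$
stands for terms of degree at least five, and everything is analytic in the
parameters.

Without $O_5$, the \emph{central} torus $I=\mathrm{const}$, $q=p=0$ is elliptic,
parabolic or hyperbolic according as $\lambda+\ell\cdot I$ is negative, zero or
positive. When it turns hyperbolic, two elliptic \emph{outer} tori $p=0$,
$q^2=(\lambda+\ell\cdot I)/(4\kappa)$ branch off from it.

\medskip\noindent
\textbf{(b) Persistence.} Let $W$ be a small rectangle around the point in the
$(\sigma,\lambda)$-plane, and fix any $I^0\in(0,\infty)^3$. As $\eps\to0$ there
are smooth functions $\lambda_\eps\to\lambda$ in $C^1(W)$ with the following
properties.
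\begin{itemize}
\item On $W$ except for a set of area $o(1)$, and on the curve $\lambda_\eps=0$
except for a set of length $o(1)$, the full system has a quasi-periodic
invariant $3$-torus that is $o(\eps)$-close to the central torus $I=\eps^2I^0$.
Its normal Floquet exponents are $\pm\sqrt{\lambda_\eps}$, so it is elliptic,
parabolic or hyperbolic according to the sign of $\lambda_\eps$.
\item On $W\cap\{\lambda>0\}$ except for a set of area $o(1)$, the full system
also has two elliptic quasi-periodic invariant $3$-tori, which are
$O(\eps+\lambda^{3/2})$-close to the two outer tori with $I=\eps^2I^0$.
\end{itemize}

\begin{proof}
\emph{Step 1. The odd block.}
The squared odd frequencies are the eigenvalues of $N_3N_1$. By
Lemma~\ref{LA} they are the roots of
\begin{equation}\label{char}
\omega^4-T\omega^2+F_1F_3=0,
\end{equation}
where
\[
T=B_{13}+2B_{12}+2B_{23},\qquad
F_1=2B_{12}-\frac E{2Z}=-\frac G{2Z},\qquad
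F_3=2B_{23}-\frac E{2X},
\]
and $\det N_i$ is a negative multiple of $F_i$. We have $F_3>0$, because
$E<XB_{13}<XB_{23}$. If $F_1\ge0$ then $T^2>(F_1+F_3)^2\ge4F_1F_3$, and if $F_1<0$
the inequality $T^2>4F_1F_3$ is obvious. So the two roots $\omega^2$ are real and
distinct. Call the larger one $\omega_3^2>0$ and the smaller one $-\lambda$.
Then the odd block has the eigenvalues
\begin{equation}\label{odd}
\pm\mathrm i\,\omega_3,\quad\pm\sqrt\lambda,\qquad\text{with}\quad
\lambda=\frac{F_3}{2Z\omega_3^2}\,G.
\end{equation}
Moreover, $(a_1-d_2)(d_1-d_2)$ is positive and exceeds $(a_1-a_2)(d_1-a_2)$. So
$\det N_1<0$ when $M\ge P$, that is,
\begin{equation}\label{counter}
G_-\ge G_+\quad\Longrightarrow\quad G<0 .
\end{equation}

\medskip\noindent
\emph{Step 2. The even block.}
We show that the Hessian $Q$ of $U$ is positive definite whenever $G\le0$. By
\eqref{G}, this condition implies $Y<4Z$, which is all that we use.

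Differentiate along $b_ie^{\tau\xi_i}$ at $\tau=0$, where $\xi_1+\xi_2+\xi_3=0$.
Put
\[
t_i=\frac{b_i^2}{s+b_i^2},\qquad w_i=1-t_i,\qquad u=t_1-t_2,\qquad v=t_2-t_3 .
\]
Then $u,v>0$ and $u+v<1$. By \eqref{id},
\begin{equation}\label{uv}
\av u=(X-Y)B_{12}=XB_{13}-E,\qquad\av v=(Y-Z)B_{23}=E-ZB_{13}.
\end{equation}
The first two derivatives of $\log\Delta$ are $\sum t_i\xi_i=u\xi_1-v\xi_3$ and
$2\sum t_iw_i\xi_i^2$. Those of $\frac12a_2P^2$ (upper signs) and of
$\frac12d_2M^2$ (lower signs) are
\[
-\tfrac12A_\pm(x\mp z)(x\xi_1\mp z\xi_3)\qquad\text{and}\qquad
A_\pm\Big((x\xi_1\mp z\xi_3)^2\pm\tfrac12xz(\xi_1-\xi_3)^2\Big).
\]
Adding up and using \eqref{uv}, we find that the first derivative of $U$
vanishes, as it should, and that
\begin{equation}\label{Q}
Q[\xi]=\Big\langle2\sum t_iw_i\xi_i^2-(u\xi_1-v\xi_3)^2
+2u\xi_1^2-2v\xi_3^2\Big\rangle+3E(\xi_1-\xi_3)^2 .
\end{equation}
Now $E>\av v$, and $(u\xi_1-v\xi_3)^2\le u\xi_1^2+v\xi_3^2$ by the
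Cauchy--Schwarz inequality. With $\chi_i=2t_iw_i/v$ this gives
\begin{equation}\label{Qlow}
Q[\xi]\ge\av u\,\xi_1^2+\Big\langle v\,\big(\chi_2(\xi_1+\xi_3)^2+\chi_3\xi_3^2
+3\xi_1^2-6\xi_1\xi_3\big)\Big\rangle .
\end{equation}
The binary form in the integrand has first coefficient $\chi_2+3$ and
determinant $\chi_2\chi_3+9\chi_2+3\chi_3-9$. The product
$\chi_2\chi_3=4YZ/(Y-Z)^2$ does not depend on $s$, and it exceeds $4/3$ because
$Y<4Z$. Hence $9\chi_2+3\chi_3\ge2\sqrt{27\chi_2\chi_3}>12$. The form is positive
definite for every $s>0$, and so is $Q$.

\medskip\noindent
\emph{Step 3. The three curves.}
The quotient $m=C_2/C_1$ is the mean of $s$ for the weight $s\Delta^{-3}$. Its
derivative $m_X$ is the covariance of the two increasing functions $s$ and
$-3/(2(s+X))$, so it is positive. The same holds for $m_Y$ and $m_Z$. As $m$ is
homogeneous of degree one in $(X,Y,Z)$, we also have $Xm_X<m$ and $Ym_Y<m$.

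By \eqref{uv}, $(x\mp z)A_\pm=\av u/x\pm\av v/z$. Therefore
\[
\frac{G_-}{G_+}=\Big(\frac{x+z}{x-z}\Big)^3\,\frac{1-\rho}{1+\rho},\qquad
\rho=\frac{x(Y-Z)}{z(X-Y)}\Big(1+\frac{X-Z}{m+Z}\Big).
\]
Fix $x$ and $y$. As $z$ goes from $0$ to $y$, $\rho$ decreases from $\infty$ to
$0$ with negative derivative. So $G_-$ changes sign once. From there on,
$G_-/G_+$ increases with positive derivative from $0$ to a value above $1$. This
gives the first two graphs, which are analytic by the implicit function theorem.

We have $G>0$ for $y\ge2z$. For $y<2z$, $G$ is a positive multiple of
$\varphi-1$, where
\[
\varphi=\frac{X(Y-Z)}{(4Z-Y)(m+Z)} .
\]
The bounds on the derivatives of $m$ give $\varphi_X>0$, $\varphi_Y>0$ and
$\varphi_Z<0$. So $G=0$ is an analytic graph with $y/2<z<y$, on which $dG\ne0$
and below which $G>0$. It lies below $G_+=G_-$ by \eqref{counter}.

It remains to see where this graph meets $G_-=0$. Lemma~\ref{LA} gives
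\begin{equation}\label{cross}
\frac{2(X-Y)}{xz}\,G=A_+(x+y-2z)(x-y-2z)-A_-(x+y+2z)(x-y+2z).
\end{equation}
Thus on $G=0$ the function $G_-$ has the sign of $x-y-2z$, which is positive for
$y<x/3$ and negative for $y>x/2$. On the line $x=y+2z$ take $z=1$ and let $y$ go
from $1$ to $2$. Then $\varphi$ increases from $0$ to $\infty$ with positive
derivative. So the graph $G=0$ crosses this line exactly once, transversally, and
$\Gamma$ is the arc described in the theorem. By \eqref{cross}, $dG$ and $dG_-$
are independent at its end point.

\medskip\noindent
\emph{Step 4. Stability and instability.}
The quantity $a_i+d_i=(b_j^2+b_k^2)/(b_j^2-b_k^2)^2$ increases with the smaller
of the two axes and decreases with the larger one, so it is smallest for $i=2$.
If $r\le0$, the upper left entries of $S_1$ and $S_3$ are therefore positive, and
$G<0$ by \eqref{counter}. If $r<0$ we also have $\det S_i=\det N_i/(Lr)>0$.
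Together with Step~2, this shows that the Hessian of $H$ is positive definite
for $r\le0$. Dirichlet's theorem gives item i.

If $r>0$ and $G<0$, the even block has a positive definite Hamiltonian, and the
odd block has four distinct imaginary eigenvalues by \eqref{odd}. The ellipsoid
is linearly stable. If $G>0$, then $\sqrt\lambda$ is a positive eigenvalue and the
ellipsoid is unstable. Only (a) and (b) remain to be proved.

\medskip\noindent
\emph{Step 5. The shape of the normal form.}
Near $\Gamma$ the point $b$ is a non-degenerate critical point of $U$, so the
implicit function theorem recovers it from $(P^2,M^2)$. Hence $(G_+,G_-)$ are
local coordinates in the parametric plane, and the equilibrium is analytic in
$(L,R)$. By Step~3, the differential of $\lambda$ with respect to $(L,R)$ does
not vanish on $\Gamma$, even at the end point. We complete $\lambda$ to
coordinates $(\sigma,\lambda)$.

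Let $\omega_1,\omega_2$ be the even frequencies. We exclude the points of
$\Gamma$ where $k\cdot\omega=0$ for some $k\in\mathbb Z^3$ with $0<|k|\le3$, or
with $|k|=4$ and $k_3$ even; here $|k|=\sum|k_j|$. By Lemma~\ref{LB} there are
finitely many of them.

On a sphere of radius $L$, the functions $(\eta_1,\eta_3)\sqrt{2/(L+\eta_2)}$ are
a canonical position and momentum. In each block the quadratic part of $H$ is
then a form in the positions plus a non-degenerate form in the momenta, and the
squared frequencies are real and distinct. So a linear point transformation,
analytic in the parameters, diagonalises both forms. Since $r>0$ we have
$\det S_3<0$, and the quadratic part becomes
\[
\omega_1I_1+\omega_2I_2\pm\big(\omega_3I_3-\tfrac12p^2+\tfrac12\lambda q^2\big).
\]
With the lower sign $S_1$ would be negative semi-definite on $\Gamma$. But
$S_1[(L,r)]=(a_1-a_2)P^2+(d_1-d_2)M^2>0$, so the upper sign holds.

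In these coordinates $\mathcal R_3$ changes the signs of all the momenta, and
$\mathcal R_1$ those of $p_1,p_2,q_3,q$. Their product changes the signs of
$q_3,p_3,q,p$. We apply the usual Birkhoff normalisation up to degree four,
preserving both involutions. Let $\theta_j$ be the angle conjugate to $I_j$. By
the symmetry $\mathcal R_1\mathcal R_3$, the only non-constant harmonics
$e^{\mathrm ik\cdot\theta}$ that occur have $k$ as above, so they can all be
removed for small $\lambda$. What is left is a polynomial in $I,q,p$ that is even
in $(q,p)$. At $\lambda=0$ the bracket with the quadratic part acts on such
polynomials as $\pm p\,\partial_q$, whose image consists of the multiples of $p$.
Hence the quartic terms containing $p$ can be removed as well, for small
$\lambda$. This gives \eqref{NF}, except for the sign of $\kappa$.

\medskip\noindent
\emph{Step 6. The sign of $\kappa$.}
Let $\lambda=0$. Along the $q$-axis of \eqref{NF} we have $dH=O(q^3)$ and
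$H=-\kappa q^4+O(q^5)$. We evaluate $H$ along the same curve using \eqref{exp}.

The curve is tangent to the kernel of the Hessian. Thus
$\zeta_1=q\zeta^*+O(q^2)$, where $\zeta^*=(\zeta^*_l,\zeta^*_r)$ spans $\ker S_1$,
and all the other displacements are $O(q^2)$. Let $q^2\xi+O(q^3)$ be the
displacement of $\log b$, and let $\psi$ be the differential of
$\frac12S_1[\zeta^*]$ with respect to $\log b$. The condition $dH=O(q^3)$ gives
$Q\xi=-\psi$. The change of shape therefore contributes
$\frac12Q[\xi]+\psi(\xi)=-\frac12Q[\xi]$ to the coefficient of $q^4$. The same
condition puts the other second-order displacements in the kernel of the
Hessian, so they contribute nothing. We conclude that
\begin{equation}\label{kappa}
\kappa=\frac18(a_2-d_2)Lr
\Big(\frac{\zeta_l^{*2}}{L^2}-\frac{\zeta_r^{*2}}{r^2}\Big)^2
+\frac12\,Q^{-1}[\psi].
\end{equation}
Both terms are non-negative. The first vanishes only if $\zeta^*$ is parallel to
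$(L,\pm r)$, that is, if $N_1$ annihilates $(P,M)$ or $(M,P)$. For $M>0$ this is
impossible, since both entries in the first row of $N_1$ are positive. At the end
point, where $M=0$, the vector $\zeta^*$ is parallel to $(1,-1)$, and
$S_1[(1,-1)]=4(d_1-a_2)$. This function is a positive multiple of $x-y-2z$, so
$\psi\ne0$. Hence $\kappa>0$ in every case, and (a) is proved.

\medskip\noindent
\emph{Step 7. Persistence.}
Set all the momenta in \eqref{NF} equal to zero, and solve
$\partial H/\partial q_j=0$, $j=1,2,3$, for $q_j=O(q^4)$. By symmetry the
remaining equation is odd in $q$, and it reads $\lambda q-4\kappa q^3+O(q^5)=0$.
So for $\lambda>0$ the full system has two \emph{outer equilibria} $q=\pm\beta$,
with $\lambda=4\kappa\beta^2+O(\beta^4)$. They are fixed by $\mathcal R_3$ and
depend analytically on $(\sigma,\beta)$.

The Hessian at these equilibria differs by $O(\beta^3)$ from that of the
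truncated normal form. As in Step~5, a point transformation brings the quadratic
part of $H$ there to
\begin{equation}\label{outer}
\hat\omega\cdot I-\tfrac12p^2+\tfrac12\hat\lambda q^2,\qquad
\hat\omega=\omega(\sigma,0)+O(\beta^2),\qquad
\hat\lambda=-8\kappa\beta^2+O(\beta^3).
\end{equation}
The coefficients are analytic in $(\sigma,\beta)$, and so is
$(-\hat\lambda)^{1/2}$ for small $\beta\ge0$. The tori in (b) are small tori
around the central equilibrium and around the two outer ones. By Lemma~\ref{LB}
the components of $\omega(\sigma,0)$ are linearly independent functions of
$\sigma$, so Lemma~\ref{LC} provides these tori.
\end{proof}

\begin{remark}
The points excluded in Step~5 are those where a denominator of the normal form
vanishes. They are also excluded in \cite{MPY}, where four of them are found
numerically. We prove that their number is finite, but we do not count them.
\end{remark}

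\begin{remark}
To obtain persistence, the authors of \cite{MPY} check numerically two
non-degeneracy conditions involving $h$ and $\ell$. We neither use nor prove
those conditions. Lemma~\ref{LB} takes their place, and for this reason the
exceptional sets in (b) are measured in the parameter plane, for each $I^0$. For
the outer tori the exceptional set includes a strip along $\Gamma$ whose width
tends to zero with $\eps$.
\end{remark}

\begin{remark}
The outer equilibria have $\zeta_3=0$ and $\zeta_1\ne0$. In Riemann's
classification they are the ellipsoids of type III. Step~7 thus recovers the
branching found by Chandrasekhar and studied in \cite[Section~9]{MPY}.
\end{remark}

\section{Conclusions}\label{conclusions}

The stability of the $S_2$-ellipsoids follows from the quadratic equation
\eqref{char} and the inequality \eqref{Qlow}. The type of their bifurcation
follows from \eqref{kappa}. No other non-linear coefficient has to be known,
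because the linear frequencies already vary enough along the bifurcation curve.
Every sign is established for all the relevant values of the parameters, with no
numerical verification.

\appendix

\section{Determinants and trace of the odd block}\label{appA}

\begin{lem}\label{LA}
Identity \eqref{cross} holds for all $b$. On $\mathcal B_{S_2}$ the matrices
\eqref{N} satisfy
\[
\det N_1=-\frac{z(X-Y)^2}{x(Y-Z)^2}\,F_1,\qquad
\det N_3=-\frac{x(Y-Z)^2}{z(X-Y)^2}\,F_3,\qquad
\operatorname{tr}(N_3N_1)=T .
\]
\end{lem}

\begin{proof}
By \eqref{id}, the right-hand side of \eqref{cross} equals
\[
(A_+-A_-)(X-Y+4Z)-4xz(A_++A_-)
=\frac2{xz}\big(E(X-Y)-4Z(XB_{13}-E)\big)=\frac{2(X-Y)}{xz}\,G .
\]
Factoring differences of squares, we find
\[
(x-z)^4(a_1-a_2)(d_1-a_2)=\frac{(X-Y)(x+y-2z)(x-y-2z)}{4(Y-Z)^2}.
\]
The substitution $z\to-z$ exchanges $a_1$ with $d_1$ and $a_2$ with $d_2$, so it
gives the other product in $\det N_1$. Hence $\det N_1$ is $(X-Y)/(4(Y-Z)^2)$
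times the right-hand side of \eqref{cross}, which is the first formula. The second
follows by exchanging $x$ and $z$, which leaves $A_\pm$ and $E$ unchanged.

The trace is
\begin{multline*}
P^2\big((a_3-a_2)(a_1-a_2)+(d_3-a_2)(d_1-a_2)\big)\\
+M^2\big((a_3-d_2)(d_1-d_2)+(d_3-d_2)(a_1-d_2)\big).
\end{multline*}
Its four products are obtained from
\[
(x-z)^4(a_3-a_2)(a_1-a_2)=\frac14+\frac{(x-z)^2}{2(x-y)(y-z)}
\]
by changing the signs of $y$ and $z$. Summing them,
\begin{align*}
\operatorname{tr}(N_3N_1)
&=\frac{A_++A_-}2+\frac{A_+(x-z)^2(Y+xz)+A_-(x+z)^2(Y-xz)}{(X-Y)(Y-Z)}\\
&=B_{13}+\frac{2(Y-Z)(XB_{13}-E)+2(X-Y)(E-ZB_{13})}{(X-Y)(Y-Z)},
\end{align*}
and this is $T$ by \eqref{id}.
\end{proof}

\section{The frequencies along $\Gamma$}\label{appB}

On the graph $G=0$ we have $\omega_3^2=T$, while $\omega_1^2$ and $\omega_2^2$ are
the eigenvalues of the form \eqref{Q} relative to the metric
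$\|\xi\|^2=\sum b_i^2\xi_i^2$. These formulae make sense on the whole graph. The
eigenvalues of a symmetric matrix that depends analytically on one real variable
can be labelled analytically. We do so, taking $\omega_1>\omega_2$ near the origin.

\begin{lem}\label{LB}
For every $k\in\R^3\setminus\{0\}$ the function $k\cdot\omega$ has only finitely
many zeros on $\Gamma$.
\end{lem}

\begin{proof}
By analyticity it suffices to show that $k\cdot\omega\ne0$ near the origin. The
three frequencies are homogeneous of the same degree in $b$, and in $\g$, so we
may take $x=1$ and $2\pi\g=1$. Let $Z\to0$ along $\Gamma$ and put
$\Lambda=\log(1/Z)$. We write $\asymp$ when the quotient of the two sides lies
between two positive constants. Since $Z<Y<4Z$, the defining integrals give
\[
B_{12}=\Lambda+O(1),\qquad B_{13}=\Lambda+O(1),\qquad\av1=O(\Lambda),\qquad
B_{23}\asymp Z^{-1}.
\]
In particular $\omega_3^2\asymp Z^{-1}$. On $\Gamma$ we have $E=4ZB_{12}$. Using
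\eqref{uv} and $v\le(Y-Z)/Y$, we get
\[
E\asymp Z\Lambda,\qquad\av v\asymp Z\Lambda,\qquad Y-Z\asymp Z^2\Lambda,\qquad
\av{v^2}=O(Z^2\Lambda^2).
\]

The vectors $\xi=(0,1,-1)$ and $\xi'=\big(1,-\frac Z{Y+Z},-\frac Y{Y+Z}\big)$ are
orthogonal, with $\|\xi\|^2=Y+Z$ and $\|\xi'\|\asymp1$. As
$t_2w_2+t_3w_3=t_2w_3+t_3w_2-v^2$, formula \eqref{Q} gives
\[
Q[\xi]=2(Y+Z)B_{23}+2Z(B_{13}+2B_{12})-3\av{v^2}.
\]
Therefore
\[
\omega_3^2-\frac{Q[\xi]}{\|\xi\|^2}
=\frac{(Y-Z)(B_{13}+2B_{12})+3\av{v^2}}{Y+Z}\asymp Z\Lambda^2 .
\]
Next, $Q[\xi']\asymp\Lambda$. The lower bound comes from \eqref{Qlow}, and the
upper bound holds because the integrand in \eqref{Q} is bounded. Finally,
$Yt_3w_3-Zt_2w_2=v(Yt_3+Zt_2)$, so every term of the bilinear form $Q(\xi,\xi')$
is $O(\av v+E)=O(Z\Lambda)$.

In the normalised basis, the matrix of $Q$ thus has off-diagonal entry
$O(Z^{1/2}\Lambda)$, and its diagonal entries differ by a quantity
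$\asymp Z^{-1}$. Its eigenvalues are within $O(Z^2\Lambda^2)$ of the diagonal
entries. Hence $\omega_2^2\asymp\Lambda$ and
$\omega_3^2-\omega_1^2\asymp Z\Lambda^2$, so that
\[
\omega_3\asymp Z^{-1/2},\qquad\omega_2\asymp\Lambda^{1/2},\qquad
\omega_3-\omega_1\asymp Z^{3/2}\Lambda^2 .
\]
In the sum $k\cdot\omega=(k_1+k_3)\omega_3+k_2\omega_2-k_1(\omega_3-\omega_1)$, the
first term with a non-zero coefficient dominates the others.
\end{proof}

\section{Persistence of the tori}\label{appC}

For $\gamma>0$ and $\tau>2$, call $(\varpi,\nu)\in\R^3\times\R$
\emph{Diophantine} if
\begin{equation}\label{dio}
\big|k\cdot\varpi+j\operatorname{Im}\sqrt\nu\,\big|\ge\gamma|k|^{-\tau}
\qquad\text{for all }k\in\mathbb Z^3\setminus\{0\},\quad j=0,\pm1,\pm2 .
\end{equation}
We quote two general results. The first is a special case of the theorem of
Broer, Ciocci, Han{\ss}mann and Vanderbauwhede \cite[Theorem~3]{BCHV}. Their
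Example~1 shows that its hypotheses allow $\nu_0=0$.

\begin{thm}\label{KAM}
On $\mathbb T^3\times\R^3\times\R^2$ consider the family
\begin{equation}\label{X}
\dot\theta=\varpi,\qquad\dot J=0,\qquad\dot q=-p,\qquad\dot p=-\nu q,
\end{equation}
with parameters $(\varpi,\nu,\mu)$ near $(\varpi_0,\nu_0,\mu_0)$. Let
$\mathcal R$ be the involution $(\theta,J,q,p)\mapsto(-\theta,J,-q,p)$. If
$\nu_0\ne0$ it may instead be $(\theta,J,q,p)\mapsto(-\theta,J,q,-p)$. Given
$\tau$ and $\gamma$, there is a neighbourhood of $(\varpi_0,\nu_0,\mu_0)$ on which
the following holds.

For every real analytic $\mathcal R$-reversible family that is close enough to
\eqref{X} on a fixed complex neighbourhood of $J=q=p=0$, there is a diffeomorphism
$\Phi$ of the parameters, $C^\infty$-close to the identity, with this property.
If $(\varpi,\nu)$ is Diophantine, the perturbed system with parameters
$\Phi(\varpi,\nu,\mu)$ has an analytic invariant torus close to $J=q=p=0$, with
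frequency $\varpi$ and with the same normal linear part as \eqref{X}.
\end{thm}

In \cite{BCHV} the constant $\gamma$ is taken small; the statement for larger
$\gamma$ is a consequence. The second result is the sublevel estimate of
\cite[Theorem~17.1]{Ru}. Let $f$ be of class $C^{n+1}$ on a compact interval, with
$\max_{0\le i\le n}|f^{(i)}|\ge c_0>0$ at every point. Then
\begin{equation}\label{sub}
\operatorname{meas}\{|f|\le\delta\}\le C\delta^{1/n},
\end{equation}
where $C$ depends only on $n$, $c_0$, the interval and a bound for
$\|f\|_{C^{n+1}}$.

\begin{lem}\label{LC}
Let $H$ have the form \eqref{NF} and be invariant under $\mathcal R_1$ and
$\mathcal R_3$. If the components of $\omega(\sigma,0)$ are linearly independent
functions of $\sigma$, then statement \textup{(b)} holds.
\end{lem}

\begin{proof}
By analyticity there is an $n$ such that the derivatives of $\omega(\sigma,0)$ of
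orders $0,\dots,n$ span $\R^3$ at the given point. Put $\tau=3n$ and fix a small
$\gamma$.

We begin with the central equilibrium. Let $\mu=(\sigma,\lambda)$ range over a
rectangle slightly larger than $W$. Scale all the coordinates by $\eps$, divide $H$
by $\eps^2$, and put $I=I^0+J$. The vector field becomes \eqref{X}, with
$(\varpi,\nu)=(\omega(\mu),\lambda)$, plus an analytic term $O(\eps)$. After a
shift of $\theta_3$ by $\pi/2$, $\mathcal R_1$ is the first involution of
Theorem~\ref{KAM}. We let $(\varpi,\nu)$ vary freely, keep the term $O(\eps)$ as
it is, and apply that theorem. Let $(\omega_\eps,\lambda_\eps)(\mu)$ be the first
components of $\Phi^{-1}(\omega(\mu),\lambda,\mu)$. These maps tend to
$(\omega,\lambda)$ in $C^\infty$ as $\eps\to0$. Whenever their value is
Diophantine, $H$ has the required torus.

This construction is local in $\mu$. We cut the rectangle into finitely many
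smaller ones on which it applies, with no cut along $\lambda=0$. We glue the maps
with a partition of unity that does not depend on $\eps$, and discard the strips
along the cuts where the gluing takes place. Their total width can be taken less
than $\gamma$.

The level curves of $\lambda_\eps$ are graphs over $\sigma$. If $W$ and $\eps$ are
small, then along each of them $\omega_\eps$ is $C^{n+1}$-close to
$\omega(\sigma,0)$, and $\operatorname{Im}\sqrt{\lambda_\eps}$ is a small constant.
So \eqref{sub} applies to
\[
f=\big(k\cdot\omega_\eps+j\operatorname{Im}\sqrt{\lambda_\eps}\,\big)/|k|,
\]
with constants independent of $k$, $j$, $\gamma$ and the level. On each level
curve, \eqref{dio} fails on a set of length at most a constant times
\[
\gamma^{1/n}\sum_{k\ne0}|k|^{-3-1/n}=O(\gamma^{1/n}).
\]
This holds in particular on $\lambda_\eps=0$, and Fubini's theorem gives the same
bound for the area.

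For the outer equilibria we start from \eqref{outer}, with $\mu=(\sigma,\beta)$
and $\beta\ge\beta_1$ for a fixed $\beta_1>0$. There $\hat\lambda<0$, so we may use
$\mathcal R_3$, which is the second involution of Theorem~\ref{KAM}. We obtain maps
$(\hat\omega_\eps,\hat\lambda_\eps)$ as before. Along the lines
$\beta=\mathrm{const}$, $\hat\omega_\eps$ is $C^{n+1}$-close to $\omega(\sigma,0)$,
and $(-\hat\lambda_\eps)^{1/2}$ is $C^{n+1}$-small. So the same estimate applies,
and it gives elliptic tori of size $O(\eps)$ around both equilibria, outside a set
of area $O(\gamma^{1/n})$.

Letting $\gamma$ and $\beta_1$ tend to zero slowly enough with $\eps$ gives (b).
\end{proof}

\end{document}
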